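\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A Zero-Free Region for Self-Dual Euler Products]{A Vinogradov--Korobov Zero-Free Region for Twists of Self-Dual Euler Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Khale's asymptotic zero-free region for Dirichlet $L$-functions to twists of self-dual Euler products satisfying the same growth bound, with constants less than half as large. In this generality the new region cannot be widened by a factor of $1.8$. The method also widens the zero-free region for $L$-functions of newforms at large heights.
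\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Write $V(t)=(\log|t|)^{2/3}(\log\log|t|)^{1/3}$. By the work of Vinogradov and Korobov, $\zeta(\sigma+it)\neq0$ for $\sigma\geq1-1/(RV(t))$ and large $|t|$, where $R$ is a constant. Ford \cite{fordzfr} obtained $R=49.13$, which was lowered to $48.1588$ in \cite{mty} and to $48.0718$ in \cite{bellotti}. Khale \cite[Theorem 1.1]{khale} extended Ford's result to characters $\chi\pmod q$, showing that $L(\sigma+it,\chi)\ne0$ for
\begin{equation}\label{khale}
\sigma\geq1-\frac{1}{10.1\log q+49.13\,V(t)}
\end{equation}
and large $|t|$. With the constants $10.5$ and $61.5$, this holds for all $|t|\geq10$.

For Dirichlet $L$-functions themselves, these results have been superseded. OpenAI \cite{openai} obtained the zero-free half-plane $\sigma>7/8$. Alp\"oge and Claude \cite{alpoge} then announced a formalized proof of the generalized Riemann hypothesis for Dirichlet $L$-functions; see Banks \cite{banks} for an account. We therefore claim nothing new about the zeros of $L(s,\chi)$. No zero-free half-plane is known for the $L$-function of a general cusp form (see Sono \cite{sono}), and we will see that none follows from the growth bound behind \eqref{khale}. In this paper, we extend and sharpen \eqref{khale} in a class of Euler products for which a region of this shape is the truth.

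Let $\mc R$ be the class of Euler products
\[
F(s)=\exp\Big(\sum_{n\geq2}\frac{\alpha(n)\Lambda(n)}{n^s\log n}\Big),\qquad\Re(s)>1,
\]
whose coefficients, indexed by the prime powers $n$, have the following properties.
\begin{enumerate}
\item[(R1)] There is a Dirichlet character $\omega\pmod N$ such that $\alpha(n)=\omega(n)\overline{\alpha(n)}$.
\item[(R2)] There are numbers $r(n)\geq|\alpha(n)|^2$ such that $\sum_{n\leq x}r(n)\Lambda(n)/n\sim\log x$.
\end{enumerate}
Thus $F$ is self-dual up to a twist, and its coefficients have mean square at most one. We define $L(s,F\otimes\chi)$ by replacing $\alpha(n)$ with $\alpha(n)\chi(n)$. Our growth hypothesis is the following.
\begin{enumerate}
\item[(H)] There are constants $A,B>0$ and $0<\eta_0\leq1/2$ such that, for every $q\geq1$ and $\chi\pmod q$, the function $L(s,F\otimes\chi)$ is holomorphic for $\sigma\geq1-\eta_0$, $|t|\geq9$, and satisfies there
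\[
|L(\sigma+it,F\otimes\chi)|\leq Aq^{\eta}\big(|t|^{B\eta^{3/2}}(\log|t|)^{2/3}+\log q\big),\qquad\eta=\max\{0,1-\sigma\}.
\]
\end{enumerate}
The function $F=\zeta$ lies in $\mc R$, and its twists are the Dirichlet $L$-functions. It satisfies (H) with $B=4.45$, by \cite[Theorem 1]{ford} and \cite[Lemma 5.1]{khale} for $\sigma\le1$, and by Lemma \ref{primes} below for $\sigma>1$. Put
\[
\mc A(q,t)=\log q+c_0B^{2/3}V(t),\qquad c_0=\Big(\frac92\Big(1+\frac1{\sqrt2}\Big)\Big)^{1/3}=1.9731\ldots.
\]

\begin{theorem}\label{main}
Let $F\in\mc R$ satisfy \textup{(H)}. There is a constant $Y$ such that, for every $\chi\pmod q$, the function $L(\sigma+it,F\otimes\chi)$ has no zeros with
\[
\sigma\geq1-\frac{0.22}{\mc A(q,t)},\qquad|t|\geq10,\quad q|t|\geq Y.
\]
In particular, if $B=4.45$, then in the same range of $q$ and $t$ it has no zeros with
\[
\sigma\geq1-\frac1{4.55\log q+24.3\,V(t)}.
\]
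\end{theorem}

Both terms in this region are within a factor of $1.8$ of the best possible.

\begin{theorem}\label{sharp}
Let $B>0$. Let $\chi_k\pmod{q_k}$ be primitive characters, and let $t_k\to\infty$ with $1\leq q_k\leq t_k$. There exists $F\in\mc R$, with real coefficients and satisfying \textup{(H)} with this $B$, such that for infinitely many $k$ the function $L(s,F\otimes\chi_k)$ has a zero $\beta_k+it_k$ with
\[
\beta_k>1-\frac{0.396}{\mc A(q_k,t_k)}.
\]
\end{theorem}

The proof of Theorem \ref{main} accepts other growth bounds, including those known for automorphic $L$-functions. The Ramanujan conjecture is not needed.

\begin{theorem}\label{automorphic}
Let $d\geq2$, and let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb A_{\mathbb Q})$ with $\widetilde\pi\cong\pi\otimes\overline\omega$ for some Dirichlet character $\omega$. There is a constant $Y(\pi)$ such that, for every $\chi\pmod q$, the function $L(\sigma+it,\pi\otimes\chi)$ has no zeros with
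\[
\sigma\geq1-\frac{0.44}{d\log(q|t|)},\qquad|t|\geq10,\quad q|t|\geq Y(\pi).
\]
If $f$ is a holomorphic newform of any level and character, then $L(\sigma+it,f)$ has no zeros with
\[
\sigma\geq1-\frac{0.33}{\log|t|},\qquad|t|\geq Y(f).
\]
\end{theorem}

The best constant that we know of for newforms is due to Creech, Hamieh, Khunger, Sinha, Streipel and Tsang \cite{creech}. For squarefree level and trivial character, they have $1/16.7053=0.0598\ldots$ in place of $0.33$. Their result is completely explicit and uniform in the weight and level, whereas we do not compute the thresholds $Y$.

One would most like a region of Vinogradov--Korobov shape for every cusp form. We do not prove this: (H) is unknown for a general cusp form, and Theorem \ref{automorphic} improves only the constant. Nor do we determine where the optimal constant in Theorem \ref{main} lies between $0.22$ and $0.396$.

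The order of magnitude in Theorem \ref{main} is that given by Landau's method, of which a general form appears in \cite{br}. Broucke \cite{broucke} showed that this method is sharp for Beurling zeta functions, up to the value of the constant. Our constants have two sources. First, the half-plane of \cite{openai} makes the auxiliary Dirichlet $L$-function negligible. Second, we replace the smoothed explicit formula of Heath-Brown and Ford by a different argument. We multiply the $L$-function by its conjugate and divide out the resulting double zero. The growth bound forces the smoothed coefficients of the quotient to be negligible beyond a certain point, while the Euler product forces them to be positive up to the first zero of a confluent hypergeometric function.

Positivity of coefficients is a classical tool for real zeros, as in Hecke's theorem; see Pintz \cite{pintz}. Our use of it is a continuous analogue of Cassels' lemma on power sums \cite{cassels}. Thorner \cite{thorner} has recently applied power sums to zero-free regions in a different way. The construction for Theorem \ref{sharp} adapts that of Diamond, Montgomery and Vorhauer \cite{dmv}, with a different elementary factor and with the ordinary primes.

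\section{Notation and Preliminaries}

\subsection{Notation}
Throughout, $c=1/\sqrt2$ and $s=\sigma+it$. For a Dirichlet character $\xi$, we put $\delta(\xi)=1$ if $\xi$ is principal and $\delta(\xi)=0$ otherwise. Implied constants may depend on $F$ and on the constants in our hypotheses, but never on $\chi$ or on the height.

\subsection{Sums over primes}
We use the theorem of \cite{openai}, which is also contained in \cite{alpoge}: \emph{no Dirichlet $L$-function vanishes in $\sigma>7/8$.}

\begin{lemma}\label{primes}
Let $\xi\pmod k$ be a Dirichlet character. For real $\tau$ and $x\geq1$,
\begin{equation}\label{pnt}
\sum_{n\leq x}\Lambda(n)\xi(n)n^{-i\tau}=\delta(\xi)\int_1^xy^{-i\tau}\,dy+O\big(x^{9/10}\log^2(kx(|\tau|+2))\big).
\end{equation}
If $\sigma>1$ and $|\tau|\geq9$, then
\begin{equation}\label{oneline}
\frac{L'}L(\sigma+i\tau,\xi)\ll\log\log(k|\tau|),\qquad|\log L(\sigma+i\tau,\xi)|\leq\log\log\log(k|\tau|)+O(1).
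\end{equation}
\end{lemma}
\begin{proof}
The usual expression for $L'/L$ as a sum over nearby zeros \cite[Chapter 12]{mv} gives $\frac{L'}L(s,\xi)+\frac{\delta(\xi)}{s-1}\ll\log(k(|t|+2))$ for $\sigma\geq9/10$. We obtain \eqref{pnt} from Perron's formula, truncated at a height $\asymp x$, by moving the contour to $\sigma=9/10$. For \eqref{oneline}, estimate the terms with $n\leq(\log k|\tau|)^{20}$ by Mertens' theorems. The other terms contribute $O(1)$, by \eqref{pnt} and partial summation.
\end{proof}

\subsection{Two elementary facts}
Let $F\in\mc R$ and $\Psi(y)=\sum_{\log n\leq y}(r(n)+1)\Lambda(n)/n$. By (R2), we have $\Psi(y)\ll y$ for all $y>0$, and $\Psi(y)\sim2y$ as $y\to\infty$. Partial summation shows that, as $a\to\infty$,
\begin{equation}\label{mertens}
\frac1a\sum_n\frac{(r(n)+1)\Lambda(n)}{n^{1+z/a}}\to\frac2z,\qquad\sum_n\frac{(r(n)+1)\Lambda(n)}{n^{1+1/a}\log n}\sim2\log a,
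\end{equation}
the first limit being locally uniform in $\Re(z)>0$. Since $|\alpha(n)|\leq(r(n)+1)/2$, the series for $\log L(s,F\otimes\chi)$ converges absolutely for $\sigma>1$.

For $\ell,\eta>0$ and $T>1$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\frac\ell\eta+B\eta^{1/2}\log T\geq\Big(\frac{27\ell}4\Big)^{1/3}(B\log T)^{2/3},
\end{equation}
with equality when $\eta=(2\ell/(B\log T))^{2/3}$. If $\ell=\frac23(1+c)\log\log T$, then the right side is $c_0B^{2/3}V(T)$.

\section{General Results}

We deduce Theorems \ref{main} and \ref{automorphic} from one local statement.

\begin{theorem}\label{general}
Let $F\in\mc R$ and $C\geq1$. There is a constant $a_0=a_0(F,C)$ with the following property. Let $\chi\pmod q$ be a Dirichlet character, and suppose that
\[
|\gamma|\geq10,\qquad a\geq\max\{a_0,(\log q|\gamma|)^{1/2}\},\qquad\frac{\log a}a\leq\eta\leq\frac12.
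\]
Suppose that $L(s,F\otimes\chi)$ is holomorphic for $\sigma\geq1-\eta$, $|t-\gamma|\leq1$, and that for these $t$,
\begin{align}
|L(\sigma+it,F\otimes\chi)|&\leq a^Ce^{a(1-\sigma)}\qquad(1-\eta\leq\sigma\leq1+1/a),\label{inside}\\
|L(1-\eta+it,F\otimes\chi)|&\leq a^{-c}e^{a\eta}.\label{left}
\end{align}
Then $L(\beta+i\gamma,F\otimes\chi)\neq0$ for $\beta\geq1-0.2201/a$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{general}]
Let $|\gamma|\geq10$, with $q|\gamma|$ large. Put $T=|\gamma|+1$ and $a=1.0004\mc A(q,\gamma)$, so that $a\geq(\log q|\gamma|)^{1/2}$. By (H), there is a constant $A'\geq1$ such that
\begin{equation}\label{H2}
|L(\sigma+it,F\otimes\chi)|\leq A'a\,q^{u}T^{Bu^{3/2}},\qquad u=\max\{0,1-\sigma\}\leq\eta_0,\quad|t-\gamma|\leq1.
\end{equation}
Let $\ell=\log A'+(1+c)\log a$ and $\eta=\min\{\eta_0,(2\ell/(B\log T))^{2/3}\}$. We claim that
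\begin{equation}\label{claim}
\Delta:=\frac\ell\eta+B\eta^{1/2}\log T\leq a-\log q=0.0004\log q+1.0004c_0B^{2/3}V(\gamma).
\end{equation}
Suppose first that $\log q\leq(\log T)^{2/3}\log\log T$. Then $T\to\infty$ as $q|\gamma|\to\infty$, and $\ell\sim\frac23(1+c)\log\log T$. Hence $\eta<\eta_0$, and the case of equality in \eqref{amgm} gives $\Delta\sim c_0B^{2/3}V(\gamma)$. In the opposite case, we have $q\to\infty$, $\ell\ll\log\log q$ and $(\log T)^{2/3}\ll\log q/\log\log q$. Hence $\Delta\ll\ell+\ell^{1/3}(\log T)^{2/3}=o(\log q)$. This proves \eqref{claim}.

By \eqref{claim}, we have $a\eta\geq\ell\geq\log a$ and $\log q+B\eta^{1/2}\log T\leq a$. The latter inequality and \eqref{H2} give \eqref{inside} with $C=2$. Multiplying \eqref{claim} by $\eta$ and using \eqref{H2} gives \eqref{left}. The first assertion follows, since $0.2201/1.0004>0.22$. The second follows from $1/0.22<4.55$ and $c_0(4.45)^{2/3}/0.22<24.3$.
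\end{proof}

\begin{proof}[Proof of Theorem \ref{automorphic}, assuming Theorem \ref{general}]
Let $N$ be a common multiple of the conductors of $\pi$ and $\omega$, and regard $\omega$ as a character modulo $N$. Let $F$ be $L(s,\pi)$ with the Euler factors at $p\mid N$ removed. Then (R1) holds, because $\widetilde\pi$ has coefficients $\overline{\alpha(n)}$. The corresponding partial Rankin--Selberg function of $\pi\times\widetilde\pi$ has a simple pole at $s=1$ \cite{js}, so $\sum|\alpha(n)|^2\Lambda(n)n^{-1-u}\sim1/u$ as $u\to0^+$. By Karamata's Tauberian theorem, (R2) holds with $r(n)=|\alpha(n)|^2$.

The function $L(s,F\otimes\chi)$ is $L(s,\pi\otimes\chi)$ multiplied, for each $p\mid Nq$, by at most $d$ factors $1-\vartheta p^{-s}$ with $|\vartheta|\leq p^{1/2}$. It is therefore entire, has polynomial growth in vertical strips, and vanishes at every zero of $L(s,\pi\otimes\chi)$. Moreover, for all real $t$ and every $\eps>0$,
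\begin{equation}\label{convexity}
L(\tfrac12+it,F\otimes\chi)\ll_\eps(q(|t|+2))^{\mu+\eps}
\end{equation}
with $\mu=d/4$, by the convexity bound \cite[Section 5.12]{ik}. For a holomorphic newform and $q=1$ we may take $\mu=1/3$, since $L(\frac12+it,f)\ll_f|t|^{1/3}\log|t|$ for $|t|\geq2$ by \cite{bmn}.

Take $\eps=0.0002\mu$, $\eta=1/2$ and $a=2(\mu+2\eps)\log(q|\gamma|)$. Then \eqref{left} follows from \eqref{convexity} when $q|\gamma|$ is large. On the line $\sigma=1+1/a$, we have $|L(s,F\otimes\chi)|\leq a^{1+o(1)}$ by \eqref{mertens}. The three lines theorem, applied to $e^{(s-i\gamma)^2}L(s,F\otimes\chi)$, now gives
\[
L(s,F\otimes\chi)\ll a^2(q|\gamma|)^{2(\mu+\eps)(1+1/a-\sigma)}\ll a^2e^{a(1-\sigma)}
\]
for $1/2\leq\sigma\leq1+1/a$ and $|t-\gamma|\leq1$. Thus \eqref{inside} holds with $C=3$. Theorem \ref{general} excludes zeros $\beta+i\gamma$ with $\beta\geq1-0.11/(\mu\log q|\gamma|)$, which gives both assertions.
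\end{proof}

\section{Basic Estimates for $L(s,F\otimes\chi)$}\label{basic}

In Sections \ref{basic}--\ref{proofgeneral} we assume the hypotheses of Theorem \ref{general} and write $L(s)=L(s,F\otimes\chi)$. All limits are taken as $a\to\infty$, and are uniform in the other parameters. Let $\xi=\omega\chi^2$, a character modulo $Nq$. For prime powers $n$, define
\begin{gather*}
w(n)=\alpha(n)\chi(n)n^{-i\gamma},\qquad D(n)=c\big(r(n)+1+\Re(\xi(n)n^{-2i\gamma})\big),\\
P(n)=D(n)+2\Re(w(n)).
\end{gather*}

\begin{lemma}\label{positive}
We have $0\leq P(n)\leq2D(n)\ll r(n)+1$.
\end{lemma}
\begin{proof}
If $(n,Nq)>1$, then $w(n)=0$ and the claim is clear. Otherwise (R1) gives $w(n)^2=|\alpha(n)|^2\xi(n)n^{-2i\gamma}$, so that
\[
(2\Re(w(n)))^2=2|w(n)|^2+2\Re(w(n)^2)\leq2r(n)\big(1+\Re(\xi(n)n^{-2i\gamma})\big)\leq D(n)^2.\qedhere
\]
\end{proof}

For $E\in\{D,P\}$ and $\Re(z)>0$, let
\[
S_E(z)=\sum_n\frac{E(n)\Lambda(n)}{n\log n}\big(n^{-z/a}-n^{-1/a}\big),\qquad K(z)=\exp S_P(z).
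\]
We rescale $L(s)$ near $1+i\gamma$ and multiply it by its conjugate, setting
\[
G(z)=\frac{L(1+i\gamma+z/a)\,\overline{L(1+i\gamma+\overline z/a)}}{|L(1+i\gamma+1/a)|^2}.
\]
This function is holomorphic for $\Re(z)\geq-a\eta$, $|\Im(z)|\leq a$. The Euler product gives
\begin{equation}\label{factor}
G(z)=K(z)\exp(-S_D(z)),\qquad\Re(z)>0.
\end{equation}

\begin{lemma}\label{estimates}
There is a constant $C_1=C_1(F)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\Re(z)\geq1$, then $|S_D(z)|+|S_P(z)|\leq C_1\log(2+|z|)$.
\item[(b)] We have $\exp(-S_D(z))\to z^{\sqrt2}$, locally uniformly in $\Re(z)>0$.
\item[(c)] We have $|L(1+i\gamma+1/a)|\geq a^{-c+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $y=(\log n)/a$, we have $|n^{-z/a}-n^{-1/a}|\leq e^{-y}\min\{2,|z-1|y\}$. Hence, by Lemma \ref{positive},
\[
S_E(z)\ll\int_0^\infty e^{-y}\min\{1/y,|z-1|\}\,\frac{d\Psi(ay)}a.
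\]
The integrand is decreasing and $\Psi(ay)/a\ll y$, so we may replace the measure by $dy$. The resulting integral is $O(\log(2+|z|))$.

(b) Differentiating termwise, we find that
\[
-S_D'(z)=\frac ca\sum_n\frac{(r(n)+1)\Lambda(n)}{n^{1+z/a}}-\frac c{2a}\Big(\frac{L'}L\Big(1+\frac za+2i\gamma,\xi\Big)+\frac{L'}L\Big(1+\frac za-2i\gamma,\overline\xi\Big)\Big).
\]
The first term tends to $2c/z=\sqrt2/z$ by \eqref{mertens}. For bounded $z$, the second is $O((\log a)/a)$, by \eqref{oneline} and the assumption $\log q|\gamma|\leq a^2$. Since $S_D(1)=0$, integration gives (b).

(c) Since $P(n)\geq0$, it follows from \eqref{mertens} and \eqref{oneline} that
\[
2\log|L(1+i\gamma+1/a)|\geq-\sum_n\frac{D(n)\Lambda(n)}{n^{1+1/a}\log n}=-(2c+o(1))\log a+O(\log\log a).\qedhere
\]
\end{proof}

\begin{lemma}\label{measure}
There is a nonnegative measure $\nu$ on $[0,\infty)$ such that $K(z)=\int e^{-zy}\,d\nu(y)$ for $\Re(z)>0$. It satisfies $\nu([0,1])\geq c_1$, where $c_1>0$ depends only on $F$.
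\end{lemma}
\begin{proof}
Since $P(n)\geq0$, the function $K(z)$ is a Dirichlet series in $z/a$ with nonnegative coefficients. This gives $\nu$. For real $z\geq1$, Lemma \ref{estimates}(a) and the identity $K(1)=1$ give
\[
(2+z)^{-C_1}\leq K(z)\leq\nu([0,1])+e^{-(z-1)}.
\]
We conclude by fixing $z$ large in terms of $C_1$.
\end{proof}

\section{The functions $h_\lambda$ and $\phi$}

Writing $(x)_j$ for the rising factorial, let
\[
M(y)=\sum_{j=0}^\infty\frac{(-\sqrt2)_j}{(2-\sqrt2)_j}\frac{y^j}{j!}=\sum_{j=0}^\infty\frac{2-\sqrt2}{(j-\sqrt2)(j+1-\sqrt2)}\frac{y^j}{j!}.
\]
This is the confluent hypergeometric function ${}_1F_1(-\sqrt2;2-\sqrt2;y)$. For $\lambda\geq0$, put $h_\lambda(x)=0$ when $x\leq0$, and
\[
h_\lambda(x)=\frac{x^{1-\sqrt2}e^{-\lambda x}M(\lambda x)}{\Gamma(2-\sqrt2)}\qquad(x>0).
\]

\begin{lemma}\label{kernel}
For $\Re(z)>0$, we have the absolutely convergent integral
\[
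\int_0^\infty h_\lambda(x)e^{-zx}\,dx=\frac{z^{\sqrt2}}{(z+\lambda)^2}.
\]
If $0\leq\lambda\leq0.2201$, then $h_\lambda(x)\geq0$ for $x\leq2.0004$, and $h_\lambda(x)\geq c_2$ for $1\leq x\leq2.0004$, where $c_2>0$ is absolute.
\end{lemma}
\begin{proof}
With $u=z+\lambda$, termwise integration gives
\[
u^{\sqrt2-2}\sum_{j\geq0}\frac{(-\sqrt2)_j}{j!}\Big(\frac\lambda u\Big)^j=u^{\sqrt2-2}\Big(1-\frac\lambda u\Big)^{\sqrt2}=\frac{z^{\sqrt2}}{(z+\lambda)^2}.
\]
The coefficients of $M$ are positive for $j\geq2$. Thus, for $y\geq0$,
\[
M(y)\geq1-(1+\sqrt2)y+\frac{y^2}{2(3-\sqrt2)}+\frac{y^3}{42}.
\]
This cubic decreases on $[0,0.4403]$ and exceeds $10^{-4}$ at $0.4403$. Since $0.2201\cdot2.0004<0.4403$, the lemma follows.
\end{proof}

We fix a smooth function $\phi\geq0$ of integral one, supported in $[X,2.0004]$, where $X=2.0002$. Let $\widehat\phi(z)=\int\phi(x)e^{zx}\,dx$. Integration by parts shows that, for every $j\geq0$,
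\begin{equation}\label{decay}
\widehat\phi(z)\ll_j(1+|z|)^{-j}e^{X\Re(z)},\qquad\Re(z)\leq1.
\end{equation}

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

Suppose that $L(\beta+i\gamma)=0$ with $\beta\geq1-0.2201/a$. The Euler product shows that $\beta\leq1$, so $\lambda=a(1-\beta)$ lies in $[0,0.2201]$. Both factors in the numerator of $G(z)$ vanish at $z=-\lambda$. Hence $G(z)/(z+\lambda)^2$ is holomorphic on the rectangle $-a\eta\leq\Re(z)\leq1$, $|\Im(z)|\leq a$. We estimate
\[
I=\frac1{2\pi i}\int_{1-ia}^{1+ia}\frac{G(z)}{(z+\lambda)^2}\widehat\phi(z)\,dz
\]
in two ways.

\subsection{An upper bound for $I$}
Move the contour to the other three sides of the rectangle. On the horizontal sides, \eqref{inside} and Lemma \ref{estimates}(c) give $|G(z)|\leq a^{2C+2}e^{-2\Re(z)}$. By \eqref{decay} with $j\geq2C+3$, these sides contribute
\[
\ll\frac1a\int_{-\infty}^1e^{(X-2)u}\,du\ll\frac1a.
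\]
On the left side, \eqref{left} and Lemma \ref{estimates}(c) give $|G(z)|\leq a^{o(1)}e^{2a\eta}$. Since $a\eta\geq\log a$, this side contributes
\[
\ll a^{o(1)}e^{-(X-2)a\eta}\leq a^{2-X+o(1)}.
\]
As $X>2$, we conclude that $I=o(1)$.

\subsection{A lower bound for $I$}
On the line $\Re(z)=1$, Lemma \ref{measure} gives $|K(z)|\leq K(1)=1$. On the same line, $\exp(-S_D(z))-z^{\sqrt2}$ is $O((2+|z|)^{C_1+2})$ and tends to zero locally uniformly, by Lemma \ref{estimates}. Therefore \eqref{factor} and \eqref{decay} give
\[
I=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}K(z)\frac{z^{\sqrt2}}{(z+\lambda)^2}\widehat\phi(z)\,dz+o(1).
\]
We insert the formula of Lemma \ref{measure} and interchange the integrals, which converge absolutely. By Lemma \ref{kernel} and Fourier inversion for $\phi$,
\[
I=\int_{[0,\infty)}\int\phi(x)h_\lambda(x-y)\,dx\,d\nu(y)+o(1).
\]
The integrand is nonnegative, because $x-y\leq2.0004$ on its support. If $y\leq1$, then also $x-y\geq1$, so the inner integral is at least $c_2$. Hence $I\geq c_1c_2+o(1)$. This is incompatible with $I=o(1)$ once $a_0$ is large, and Theorem \ref{general} follows. \qed

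\section{Proof of Theorem \ref{sharp}}

\subsection{The elementary factor}
For $2\leq b<a$, let $m(x)=cb^cx^{-1-c}$ on $[b,a]$ and $m(x)=0$ elsewhere. Its integral is $\|m\|=1-(b/a)^c<1$, and its total variation is $2c/b\leq1$. Define
\[
\Phi(z)=1-\int m(x)e^{-zx}\,dx,\qquad v=\sum_{j\geq1}\frac{m^{*j}}j,
\]
where $m^{*j}$ is the $j$-fold convolution. Then $\Phi$ is entire, and
\begin{equation}\label{logphi}
\Phi(z)=\exp\Big(-\int v(x)e^{-zx}\,dx\Big),\qquad\Re(z)\geq0.
\end{equation}

\begin{lemma}\label{block}
The functions $v$ and $\Phi$ have the following properties.
\begin{enumerate}
\item[(a)] The function $v$ vanishes for $x<b$ and has total variation at most $a$. Also, $0\leq xv(x)\leq c$, and $xv(x)$ decays exponentially as $x\to\infty$.
\item[(b)] If $\eta\geq0$ and $\Re(z)\geq-\eta$, then
\[
|\Phi(z)-1|\leq\frac{e^{\eta a}}{|z|},\qquad|\Phi(z)|\leq(1+\log a)\max\{e^{\eta b},(b/a)^ce^{\eta a}\}.
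\]
\item[(c)] If $a/b$ is sufficiently large, then $\Phi$ has a real zero in $(-0.3955/a,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The variation of $m^{*j}$ is at most $\|m\|^{j-1}$, so that of $v$ is at most $(a/b)^c\leq a$. Let $U_J(x)=x\sum_{j\leq J}m^{*j}(x)/j$, with $U_0=0$. Since $xm^{*j}/j=(xm)*m^{*(j-1)}$, we have $U_J=xm+m*U_{J-1}$. Suppose that $U_{J-1}\leq c$. For $b\leq x\leq a$, we then have
\[
U_J(x)\leq c(b/x)^c+c\big(1-(b/x)^c\big)=c,
\]
while $U_J(x)\leq c\|m\|$ for $x>a$. By induction, $U(x):=xv(x)\leq c$. For $x>a$, the same recursion gives $U(x)\leq\|m\|\sup_{y\geq x-a}U(y)$, and exponential decay follows.

(b) The first bound follows by partial integration. For the second, note that $(b/x)^ce^{\eta x}$ is logarithmically convex, so its maximum on $[b,a]$ is at an endpoint.

(c) We have $\Phi(0)>0$ and
\[
(a/b)^c\Phi(-\lambda/a)=1-c\int_{b/a}^1\frac{e^{\lambda y}-1}{y^{1+c}}\,dy\longrightarrow1-c\sum_{j\geq1}\frac{\lambda^j}{j!(j-c)}
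\]
as $a/b\to\infty$. At $\lambda=0.3955$, the first three terms of the sum add up to more than $1.415>1/c$. The limit is therefore negative.
\end{proof}

\subsection{The Euler product}
Let $\Phi_k$ and $v_k$ be the functions above with
\[
a_k=0.999\mc A(q_k,t_k),\qquad b_k=(\log\log t_k)^2.
\]
Then $a_k/b_k\to\infty$. Passing to a subsequence, we may assume that $b_1\geq2$, that $a_k\leq2\log t_k$, that Lemma \ref{block}(c) applies for every $k$, and that
\[
t_{k+1}\geq t_k^2,\qquad xv_k(x)\leq2^{-k}/x\quad(x\geq b_{k+1}).
\]
In particular, $\sum_kv_k(x)\leq2/x$. With $\psi_k(n)=\overline{\chi_k}(n)n^{it_k}$, define $F$ by
\[
\alpha(n)=-2(\log n)\sum_kv_k(\log n)\Re(\psi_k(n)).
\]
These coefficients are real, so (R1) holds with $N=1$.

If $b_k\leq\log n<b_{k+1}$, then $|\alpha(n)|\leq\sqrt2|\Re(\psi_k(n))|+2/\log n$. Hence $\alpha(n)^2\leq r(n)$, where
\[
r(n)=1+\Re(\psi_k(n)^2)+\frac{10}{\log n}.
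\]
For $\log n<b_1$, we have $\alpha(n)=0$ and take $r(n)=1$. By \eqref{pnt} and partial summation, uniformly in $y$,
\[
\sum_{b_k\leq\log n\leq y}\frac{\Lambda(n)\psi_k(n)^2}n\ll\frac1{t_k}+e^{-b_k/10}(\log t_k)^2.
\]
The right side is summable over $k$. Thus (R2) holds, and $F\in\mc R$.

\subsection{Analytic continuation}
Let $\chi\pmod q$ be any character. For $\sigma>1$, we replace each sum over prime powers in $\log L(s,F\otimes\chi)$ by the main term in \eqref{pnt}. By \eqref{logphi}, this gives
\begin{equation}\label{product}
L(s,F\otimes\chi)=e^{-E(s)}\prod_k\Phi_k(s-1-it_k)^{\delta(\chi\overline{\chi_k})}\Phi_k(s-1+it_k)^{\delta(\chi\chi_k)},
\end{equation}
where
\[
E(s)=\sum_k\sum_\pm\int v_k(x)e^{-\sigma x}\,dR_k^\pm(x).
\]
Here $R_k^\pm(x)$ is the error term in \eqref{pnt} for the sum up to $e^x$, with $(\xi,\tau)=(\chi\overline{\chi_k},t-t_k)$ or $(\chi\chi_k,t+t_k)$ according to the sign.

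Now let $0.99\leq\sigma\leq2$, and put $\eta=\max\{0,1-\sigma\}$, $Q=q(|t|+9)$ and $x_1=25\log\log Q$. Since $\sum_kv_k(x)\leq2/x$, the range $x\leq x_1$ contributes $O(e^{\eta x_1}\log x_1)$ to $E(s)$, by Mertens' theorem. For larger $x$, we use the consequence
\[
e^{-\sigma x}R_k^\pm(x)\ll e^{-0.085x}(\log Q)^2(\log t_k)^2
\]
of \eqref{pnt}. By partial integration and Lemma \ref{block}(a), the range $x>x_1$ of the $k$-th term contributes
\[
\ll a_ke^{-0.085\max\{x_1,b_k\}}(\log Q)^2(\log t_k)^2\leq a_ke^{-0.005b_k}(\log t_k)^2\ll\frac1{\log t_k}.
\]
The same estimates show that the integrals and the sum converge locally uniformly for $\sigma>0.98$. Thus $E(s)$ is holomorphic there, and for $0.99\leq\sigma\leq2$,
\begin{equation}\label{Ebound}
E(s)\ll(\log Q)^{25\eta}\log x_1.
\end{equation}

By Lemma \ref{block}(b), we have $\Phi_k(s-1\mp it_k)=1+O(t_k^{-1/2})$ when $\sigma>0.98$ and $|t\mp t_k|\geq t_k/2$. Hence the product in \eqref{product} converges locally uniformly, and $L(s,F\otimes\chi)$ is holomorphic for $\sigma>0.98$. When $\chi=\chi_k$, the factor $\Phi_k(s-1-it_k)$ is present. By Lemma \ref{block}(c), it supplies a zero $\beta_k+it_k$ with
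\[
1-\beta_k<\frac{0.3955}{a_k}<\frac{0.396}{\mc A(q_k,t_k)}.
\]

\subsection{Verification of (H)}
We take $\eta_0=0.01$. The bound is clear for $\sigma>2$, and it holds for bounded $Q$ by compactness. We therefore let $Q\to\infty$, with $|t|\geq9$ and $0.99\leq\sigma\leq2$. Put
\[
\mc B=\log\Big(q^\eta\big(|t|^{B\eta^{3/2}}(\log|t|)^{2/3}+\log q\big)\Big),
\]
and note that $\mc B\gg\log\log Q+\eta^{3/2}\log Q$. By \eqref{Ebound}, we have $E(s)\ll\log\log\log Q$ if $\eta\leq1/\log\log Q$, and $E(s)\ll(\log Q)^{1/3}$ otherwise. In both cases, $E(s)=o(\mc B)$.

At most one factor in \eqref{product} has $|t\mp t_k|<t_k/2$, and the product of the others is $O(1)$. If such a factor is present, then $t_k\leq2|t|$. Also $q_k\leq q$, because $\chi$ is induced by $\chi_k$ or $\overline{\chi_k}$. By Lemma \ref{block}(b), the logarithm of the modulus of this factor is at most
\[
\max\{\eta b_k,\ \eta a_k-c\log a_k\}+O(\log\log\log Q).
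\]
Here $\eta b_k\leq1+\eta^{3/2}b_k^{3/2}=o(\mc B)$. Moreover, \eqref{amgm} gives
\[
\eta a_k\leq0.999\Big(\eta\log q_k+B\eta^{3/2}\log t_k+\frac23(1+c)\log\log t_k\Big),
\]
and $\log a_k\geq\frac23\log\log t_k-O(1)$. Consequently $\eta a_k-c\log a_k\leq0.999\mc B+O(1)$. Altogether,
\[
\log|L(s,F\otimes\chi)|\leq(0.999+o(1))\mc B.
\]
This proves (H), and with it Theorem \ref{sharp}. \qed

\end{document}
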